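# Convergence and exact solutions of the Schwinger–Dyson functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum the Schwinger–Dyson functional of Chern–Simons and BF theories to all orders in the source. The gauge algebra is any Lie algebra with an invariant metric, and spacetime is $\mathbb R^3$ or a closed 3-manifold with a flat connection of compact holonomy. All loop orders converge in a common ball of sources. If the algebra has no simple ideal, the full functional is obtained in closed form. If it is solvable, the functional is the exponential of a polynomial. In $\mathbb R^3$ we prove that these conditions are also necessary for the loop expansion to stop at one loop and at tree level, respectively. In particular, for $SU(N)$ the one-loop and two-loop corrections both begin at exactly eighth order in the source.

## 1 Introduction

The Schwinger–Dyson equations [1] determine the effect of one insertion of the field equation in a correlation function. For a gauge field $A$, repeated insertions are generated by

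$$Z_{SD}[L]=\Big\langle \exp\Big(i\int L\,\frac{\delta S}{\delta A}\Big)\Big\rangle , \tag{1.1}$$

where $L$ is a classical 1-form. In Chern–Simons and BF theories, $\delta S/\delta A$ is the curvature up to gauge-fixing terms. For abelian groups the functional is Gaussian and yields the link observables [2].

Guadagnini and Urso [3] treated the $SU(N)$ Chern–Simons and $ISU(2)$ BF theories in $\mathbb R^3$. They expressed $Z_{SD}$ through the generating functional of the gauge fields, which fixes its renormalization. The outcome is a formal power series in $L$, obtained in closed form through sixth order. Here we ask whether the series converges, what happens at higher orders, and for which gauge algebras it can be summed.

Let $\mathfrak g$ be the Lie algebra of a connected group, with a nondegenerate invariant symmetric form $(\,,)$. Let $M$ be either Euclidean $\mathbb R^3$, or a closed oriented Riemannian 3-manifold with a flat connection whose adjoint holonomy lies in a compact group. We write $d$ for the exterior derivative twisted by this connection. The Landau gauge action, with multiplier $\Lambda$, is

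$$S=\kappa\int_M\Big\{\tfrac12(A,dA)+\tfrac16(A,[A,A])+(A,*d\Lambda)+(*d\bar c,\,dc+[A,c])\Big\}. \tag{1.2}$$

BF theories correspond to particular non-semisimple algebras. Zero modes are omitted from the functional integral, and $L$ is taken orthogonal to them. The loop expansion reads

$$\log Z_{SD}[L]=\sum_{\ell\ge0}(i\kappa)^{1-\ell}\,W_\ell[L]. \tag{1.3}$$

We prove three results.

**A.** For all $\mathfrak g$ and $M$, the expansion of each $W_\ell$ in powers of $L$ converges absolutely in a ball whose radius is independent of $\ell$. The sums are given by (2.8)–(2.10).

**B.** If $\mathfrak g$ has no simple ideal, then $W_\ell=0$ for all $\ell\ge2$, and $Z_{SD}$ is given exactly by (3.2). If $\mathfrak g$ is solvable, then also $W_1=0$, and $W_0$ is a polynomial.

**C.** In $\mathbb R^3$, $W_1$ vanishes identically only if $\mathfrak g$ is solvable, and $W_2$ only if $\mathfrak g$ has no simple ideal. When they do not vanish, they begin at order $L^8$. For every non-solvable $\mathfrak g$, the series for $W_1$ has a finite radius of convergence.

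Several ingredients are known. Finiteness of individual diagrams is due to Axelrod and Singer [4]; for $\mathbb R^3$ see [5]. The vanishing of loop diagrams with fewer than four legs is proved in [6]. Tree sums and deformed propagators near flat connections are used in [7].

Special cases of B are also known at the level of formal series. Guadagnini and Rottoli [8] reduced the $ISU(2)$ theory to trees and one-loop traces; see also [9]. Tseytlin [10] found one-loop exactness in gauge theories based on double extensions of abelian algebras, and expected similar behaviour for all indecomposable non-semisimple algebras. Our general argument uses a structure theorem of Kath and Olbrich [11].

Concerning C, the one-loop four-point diagram was considered in momentum space in [12], and the loop expansion is known to terminate in some other gauges [13]. We know of no earlier proof of A or C.

Section 2 sums the diagrams and proves A. Section 3 proves B and solves the BF model. Section 4 proves C, and Section 5 concludes.

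## 2 Structure of the Feynman diagrams

Put $h=d^\dagger\Delta^{-1}$, with $\Delta^{-1}=0$ on harmonic forms. Adjoints and norms refer to a positive, holonomy-invariant product on $\mathfrak g$. Following [4], we combine $c$, $A$ and $*d\bar c$ into one field $\mathcal A$. It has a single vertex, $\frac16(\mathcal A,[\mathcal A,\mathcal A])$, and its propagator is the kernel $P(x,y)$ of $h$, a 2-form on $M\times M$.

In $\mathbb R^3$, $P$ is the identity of $\mathfrak g$ times the form $\omega(x,y)$, the pull-back of the unit area form of $S^2$ by $(x-y)/|x-y|$. With $E(u)=u/4\pi|u|^3$, the action of $h$ on a 1-form $v$, a 2-form $j$ and a 3-form $\chi$ is

$$hv=\int_y E(x-y)\cdot v(y),\qquad hj=\int_y j(y)\times E(x-y),\qquad h\chi=\int_y E(x-y)\,\chi(y). \tag{2.1}$$

We use two facts from [4, 5].

1. The space of $n$ distinct points of $M$ is the interior of a compact manifold with corners $C_n$, and the projections to $C_1$ and $C_2$ are smooth. For closed $M$, $C_1=M$. For $\mathbb R^3$, $C_1$ is a ball with coordinates $1/|x|$ and $x/|x|$ near its boundary.
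2. $P$ extends smoothly to $C_2$. Over the diagonal it is a multiple of the identity of $\mathfrak g$ plus a smooth form $\rho$ on $M$. A line with both ends on one vertex is assigned the value $\rho$, which is zero in $\mathbb R^3$.

Reference [4] assumes a compact group and no zero modes, but the second fact is local. In a flat trivialization, elliptic regularity shows that the kernel of $\Delta^{-1}$ is the untwisted local parametrix times the identity, plus a smooth kernel. So it holds in our setting.

Let $w=1$ for closed $M$, and $w=(1+|x|^2)^{-1}$ in $\mathbb R^3$. For measurable forms set $\|v\|=\sup|v|/w$. A 1-form of size $O(w)$ is bounded on $C_1$, and so is a form of any degree of size $O(w^2)$.

Let $P_\Gamma$ be the product of the propagators of a graph $\Gamma$ with $n$ vertices, and let $\eta$ be a measurable form on $M^n$. Compactness of $C_n$ gives

$$\int_{M^n}|P_\Gamma\wedge\eta|\le C_\Gamma\,\sup\frac{|\eta|}{\prod_i w(x_i)^{m_i}} . \tag{2.2}$$

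Here $m_i$ is the degree of $\eta$ in $x_i$ if that degree is 0 or 1, and $m_i=2$ is allowed for any degree. We define all diagrams by these absolutely convergent integrals, with no counterterms.

*The source terms.* First take $L$ smooth with compact support. The exponent of (1.1) contains a term linear in the fields and the vertex $\frac{i\kappa}2\int(L,[\mathcal A,\mathcal A])$.

Since $dh+hd=1$ on $L$, contracting the linear term with $\mathcal A$ gives $-L$. Its contractions with itself give the factor $\exp\big(-\frac{i\kappa}2\int(L,dL)\big)$. Every remaining diagram is therefore of the type (2.2), with $\mathcal A$ replaced by $\mathcal A-L$ in the vertices. With $\mathcal A'=\mathcal A-L$, we have pointwise

$$\tfrac16(\mathcal A',[\mathcal A',\mathcal A'])+\tfrac12(L,[\mathcal A',\mathcal A'])=\tfrac16(\mathcal A,[\mathcal A,\mathcal A])-\tfrac12(\mathcal A,[L,L])+\tfrac13(L,[L,L]).$$

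Hence

$$Z_{SD}[L]=e^{i\kappa R[L]}\Big\langle e^{-\frac{i\kappa}2\int(A,[L,L])}\Big\rangle,\qquad R[L]=\int\Big\{-\tfrac12(L,dL)+\tfrac13(L,[L,L])\Big\}. \tag{2.3}$$

In $\mathbb R^3$ this is the relation of [3], whose conventions are $\kappa=k/4\pi$ and $[T_a,T_b]=-f^{abc}T_c$. By (2.2), every term except $\int(L,dL)$ makes sense for measurable $L$ with $\|L\|<\infty$. We allow such sources from now on.

*Bounds on chains of propagators.* Introduce

$$q(x,y)=\frac{\operatorname{dist}(x,y)^{-2}}{w(x)w(y)},\qquad d\mu=w^3\,d\mathrm{vol}.$$

In $\mathbb R^3$, stereographic projection turns $q$ into the inverse square chordal distance on a round sphere, and $\mu$ into its volume. In both settings, then, $q$ is an inverse square kernel on a compact 3-manifold. Consequently $\int q\,d\mu$ is bounded, the convolution $q*q$ has an inverse distance singularity, and the fourfold convolution is bounded.

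Since $|P|\le C\,w(x)w(y)\,q$, there is a constant $\beta>0$ such that

$$\|h[u,v]\|\le\beta\,\|u\|\,\|v\| \tag{2.4}$$

for every 1-form $u$ and every form $v$.

For a 1-form $a$, let $X=h\,\mathrm{ad}_a$, and let $P^{(n)}$ be the kernel of $X^nh$. The fourfold convolution bounds $P^{(3)}$. Applying (2.4) to each further factor of $X$ gives

$$|P^{(n)}(x,y)|\le C\,(\beta\|a\|)^n\,w(x)w(y),\qquad n\ge3, \tag{2.5}$$

with $C$ independent of $n$. This estimate and those below also hold with a different 1-form at each insertion.

*Trees.* The sum of all rooted trees in (2.3) is the iterative solution of

$$a=\tfrac12\,h\big([L,L]-[a,a]\big). \tag{2.6}$$

Let $a_n$ be its part of degree $2n$ in $L$. By (2.4), $\sum_n\|a_n\|$ is majorized term by term by the power series $\sigma$ that solves $\sigma=\frac\beta2(\|L\|^2+\sigma^2)$. Thus

$$\beta\sum_n\|a_n\|\le1-\sqrt{1-\beta^2\|L\|^2}<1\qquad\text{if }\ \|L\|<1/\beta . \tag{2.7}$$

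The tree diagrams sum to the stationary value of $\int\{\frac12(A,dA)+\frac16(A,[A,A])-\frac12(A,[L,L])\}$ on coexact forms, attained at $A=a$. Equation (2.6) gives $\int(a,da)=\frac12\int(a,[L,L]-[a,a])$, so

$$W_0[L]=R[L]-\tfrac14\int(a,[L,L])-\tfrac1{12}\int(a,[a,a]). \tag{2.8}$$

*One loop.* A connected diagram with loops consists of a unique core without univalent vertices, to which rooted trees are attached. Summing over the trees puts $a$ on each leg of the core. At one loop the core is a cycle, and

$$W_1=\sum_{n\ge1}\frac{(-1)^{n+1}}{2n}\operatorname{Str}X^n,\qquad \operatorname{Str}=\operatorname{Tr}_0-\operatorname{Tr}_1+\operatorname{Tr}_2 .$$

The subscript is the form degree, and the three contributions are added before integration. The terms with $n\le3$ are finite by (2.2); call their sum $U$. For $n\ge4$, (2.5) bounds each trace by $C(\beta\|a\|)^n$, and transposition gives $\operatorname{Tr}_2X^n=\operatorname{Tr}_0X^n$.

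Let $X_p$ be the restriction of $X$ to $p$-forms in $L^2(M,w\,d\mathrm{vol})$. Dividing forms by $w$ identifies this space with $L^2(\mu)$, and there the kernel of $X_p$ is $O(q)$. Hence $X_p^*X_p$ is Hilbert–Schmidt.

For such an operator the regularized determinant $\det_4(1+zX_p)$ is entire in $z$. Its zeros are the points $-1/\lambda$, where $\lambda$ runs over the nonzero eigenvalues with multiplicity. Near zero its logarithm is $\sum_{n\ge4}(-1)^{n+1}z^n\operatorname{Tr}X_p^n/n$ [14]. Therefore

$$e^{2W_1}=e^{2U}\,\frac{\det_4(1+X_0)^2}{\det_4(1+X_1)} . \tag{2.9}$$

*Higher loops.* For $\ell\ge2$, the core is a subdivision of a connected trivalent graph $\Gamma$ with $2\ell-2$ vertices and $3\ell-3$ lines. Let $I_\Gamma[P]$ be the amplitude of $\Gamma$, including its sign. Summing over subdivisions gives

$$W_\ell=\sum_\Gamma\frac{I_\Gamma[P_a]-I_\Gamma[P]}{|\operatorname{Aut}\Gamma|},\qquad P_a=\sum_{n\ge0}(-1)^nP^{(n)} . \tag{2.10}$$

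To prove convergence, suppose that line $e$ carries $n_e$ insertions. If $n_e\le4$, keep all its vertices. If $n_e\ge5$, keep the first and last inserted vertices $x',y'$ and integrate over the others, which (2.2) and Fubini's theorem permit. The line becomes two propagators joined by the form

$$\Theta(x',y')=\mathrm{ad}_a(x')\,P^{(n_e-2)}(x',y')\,\mathrm{ad}_a(y').$$

By (2.5), $|\Theta|\le C(\beta\|a\|)^{n_e}w(x')^2w(y')^2$. We can therefore include $\Theta$ in the form $\eta$ of (2.2).

Each line now has one of six shapes, so only finitely many graphs occur, whatever the numbers $n_e$. The amplitude is thus at most $C'_\Gamma\prod_e(\beta\|a\|)^{n_e}$, with $C'_\Gamma$ independent of the $n_e$. Inserting $a=\sum a_n$ and using (2.7), we conclude that **every $W_\ell$ converges absolutely for $\|L\|<1/\beta$**. This proves A.

## 3 Topological models

Each ideal of $\mathfrak g$ is preserved by the holonomy, and so is its complement with respect to the positive product. It follows that $P$, $\rho$ and all the $P^{(n)}$ preserve every ideal.

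Suppose that $\mathfrak g$ has no simple ideal. By [11], it then has an isotropic ideal $\mathfrak i$ such that $\mathfrak i^\perp/\mathfrak i$ is abelian. Consider the chain of ideals

$$\mathfrak g^{(0)}=\mathfrak g\ \supset\ \mathfrak g^{(1)}=\mathfrak i^\perp\ \supset\ \mathfrak g^{(2)}=\mathfrak i ,$$

and call the superscript the weight. Both $[\mathfrak i^\perp,\mathfrak i^\perp]$ and $[\mathfrak g,\mathfrak i]$ lie in $\mathfrak i$, which is orthogonal to $\mathfrak i^\perp$. Therefore

$$\big([\mathfrak g^{(p)},\mathfrak g^{(p')}],\mathfrak g^{(p'')}\big)=0\qquad\text{if }\ p+p'+p''>2. \tag{3.1}$$

Choose a basis adapted to the chain. The vector dual to a basis vector of weight $p$ lies in $\mathfrak g^{(2-p)}$. So a linear map that preserves the chain, viewed as a tensor, lies in $\sum_p\mathfrak g^{(p)}\otimes\mathfrak g^{(2-p)}$.

Each line in (2.10) thus supplies weight 2, for a total of $6\ell-6$. By (3.1), the vertices can absorb at most $4\ell-4$. For $\ell\ge2$ every amplitude vanishes, and we obtain the complete functional

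$$Z_{SD}[L]=e^{i\kappa W_0[L]+U}\,\frac{\det_4(1+X_0)}{\det_4(1+X_1)^{1/2}},\qquad \|L\|<1/\beta . \tag{3.2}$$

The branch of the square root is fixed at $L=0$.

Suppose next that $\mathfrak g$ is solvable. It has no simple ideal, and $\mathfrak n=[\mathfrak g,\mathfrak g]$ is nilpotent. Let $\mathfrak n=\mathfrak n^1\supset\dots\supset\mathfrak n^{\nu+1}=0$ be its lower central series, which consists of ideals of $\mathfrak g$.

By (2.6), $a_n$ takes values in $\mathfrak n^n$, so $a$ is a polynomial in $L$. Moreover, $X$ maps $\mathfrak g$ into $\mathfrak n^1$ and $\mathfrak n^j$ into $\mathfrak n^{j+1}$. The colour trace around every cycle therefore vanishes, and $W_1=0$.

A tree with $m$ leaves pairs $[L,L]$ with an element of $\mathfrak n^{m-1}$, so it vanishes for $m>\nu+1$. Hence, for sources of any size,

$$Z_{SD}[L]=e^{i\kappa W_0[L]},\qquad \deg W_0\le2\nu+2 . \tag{3.3}$$

The case $\nu=0$ is the abelian Gaussian. This proves B.

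As an example, take $\kappa=1$ and $\mathfrak g=su(2)\oplus\varepsilon\,su(2)$, with $\varepsilon^2=0$ and

$$(x+\varepsilon y,\,x'+\varepsilon y')=x\cdot y'+y\cdot x'+g\,x\cdot x' .$$

After a linear redefinition of the multipliers and antighosts, (1.2) is the $ISU(2)$ BF action of [3]. The source is $L+\varepsilon H$.

The tree term is $g$ times that of $su(2)$, plus its derivative in the direction $H$. By stationarity, $a$ is held fixed in this derivative. Colour traces are twice those of $su(2)$. In $\mathbb R^3$, where $U=0$ by Section 4, we find

$$Z^{BF}_{SD}[L,H]=\frac{\det_4(1+X_0)^2}{\det_4(1+X_1)}\,\exp\Big\{igW_0[L]-i\int H\cdot\big(dL-[L,L]+[a,L]\big)\Big\}. \tag{3.4}$$

Here $a$, $X$ and $W_0$ are those of $su(2)$. Since $H$ enters the exponent linearly, only $L$ needs to be small. The term of order $HL^3$ reproduces equation (3.25) of [3].

## 4 Loop corrections in flat space

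Now let $M=\mathbb R^3$. Consider a connected subgraph with $V\ge2$ trivalent vertices and $n$ outgoing lines. The product of its internal propagators has degree $3V-n$. It is pulled back from the space of configurations modulo translations and dilations, which has dimension $3V-4$. So it vanishes unless $n\ge4$ [6].

It follows that every cycle has at least four vertices, that $U=0$, and that $W_\ell=O(L^8)$ for $\ell\ge1$. The proper two-point and three-point vertices are also uncorrected, so our prescription agrees with the renormalization of [3, 8].

*The first correction.* Put $u_i=x_i-x_{i+1}$, with indices modulo 4, and let $v_i$ be the colour-stripped leg at $x_i$. By (2.1), the integrand of $\operatorname{Str}X^4$ is $N/\prod_i4\pi|u_i|^3$, where

$$N=\prod_i u_{i-1}\!\cdot v_i+\prod_i u_i\cdot v_i-\operatorname{tr}\prod_i\big[(u_{i-1}\!\cdot v_i)\mathbb 1-v_iu_{i-1}^{T}\big].$$

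The four propagators form a top-degree form on the quotient by translations and dilations. Hence $N$ is a $v$-independent multiple of $v_1\wedge\dots\wedge v_4$ evaluated on the four generators of this group. That evaluation is the $4\times4$ determinant $D(v_1,\dots,v_4)$ with rows $(v_i,\,v_i\cdot x_i)$.

Both $N$ and $\det(u_1,u_2,u_3)\,D$ are affine invariants when the $v_i$ transform as covectors. Both equal 1 at $x=(e_1,e_2,e_3,0)$, $v=(e_3,e_1+e_2,e_1,e_2)$. They therefore coincide, and the part of $W_1$ of degree eight is

$$W_1^{(8)}=-\frac{\operatorname{tr}(\mathrm{ad}_{T_{i_1}}\cdots\mathrm{ad}_{T_{i_4}})}{8(4\pi)^4}\int\frac{\det(u_1,u_2,u_3)\;D\big(a_1^{i_1}(x_1),\dots,a_1^{i_4}(x_4)\big)}{|u_1|^3|u_2|^3|u_3|^3|u_4|^3}, \tag{4.1}$$

where $a_1=\frac12h[L,L]=a_1^iT_i$ in a basis $T_i$ of $\mathfrak g$. We must still show that (4.1) and its two-loop analogue are nonzero on actual sources.

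*Test sources.* Let $b$ be a smooth divergence-free field with compact support. Write $db=v'\wedge v''$, with $v',v''$ bounded, measurable and compactly supported. This can be done pointwise, with $v'$ a unit vector orthogonal to $\operatorname{curl}b$ on the support. For $t',t''\in\mathfrak g$ put

$$L=v't'+v''t'',\qquad t=[t',t''].$$

Then $\frac12[L,L]=db\;t$, and (2.6) has the exact solution $a=b\,t$. If a coefficient is nonzero on this source, it is also nonzero on a smooth source, by mollification and dominated convergence in (2.2).

At one loop,

$$W_1^{(8)}=-\tfrac18\operatorname{tr}(\mathrm{ad}_t^4)\,Q_1[b],\qquad Q_1[b]=\operatorname{Str}(hb)^4, \tag{4.2}$$

where $b$ acts by exterior multiplication.

At two loops, a graph with two disjoint cycles needs at least six legs $a$, so at order eight only the theta graph contributes. Since cycles have at least four vertices, its four legs are distributed over its three lines as $(2,2,0)$ or $(2,1,1)$.

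Let $f\in\Lambda^3\mathfrak g$ be the structure tensor, and let $\tau_i$ be $\mathrm{ad}_t$ acting on its $i$-th slot. The colour factors $c_{n_1n_2n_3}=(f,\tau_1^{n_1}\tau_2^{n_2}\tau_3^{n_3}f)$ are symmetric in their indices. Invariance of $f$ gives

$$3c_{211}=\big(f,\tau_1\tau_2\tau_3(\tau_1+\tau_2+\tau_3)f\big)=0 .$$

Writing $\mathcal G_{bb'}(y,z)$ for the kernel of $h\,b\,h\,b'\,h$, we are left with

$$W_2^{(8)}=\pm\tfrac14\,c_{220}\,Q_2[b],\qquad Q_2[b]=\int_{y,z}\omega\wedge\mathcal G_{bb}\wedge\mathcal G_{bb}. \tag{4.3}$$

*Colour factors.* The factors in (4.2) and (4.3) are polynomials in $t',t''$. It suffices to find complex values at which they are nonzero.

If $\mathfrak g$ is not solvable, $\mathfrak g_{\mathbb C}$ contains a copy of $sl_2$. Its standard Cartan element $t$ is a commutator, and $\mathrm{ad}_t$ has integer eigenvalues, not all zero. Thus $\operatorname{tr}(\mathrm{ad}_t^4)>0$.

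If $\mathfrak g$ has a simple ideal, that ideal is an orthogonal direct summand. So $\mathfrak g_{\mathbb C}$ has a simple summand on which $(\,,)$ is a nonzero multiple of the Killing form. Let $t$ be a coroot of this summand. In the compact real form, $c_{220}$ is a nonzero multiple of the squared norm of the map $(x,y)\mapsto[[it,x],[it,y]]$. This map is nonzero on the corresponding pair of opposite root vectors, so $c_{220}\ne0$.

It remains to show that $Q_1$ and $Q_2$ do not vanish identically. We evaluate them on two widely separated fields.

*A localized field seen from afar.* If the propagators entering and leaving the support of $b$ are long, their coefficients are constant there to leading order. A double insertion of $b$ then acts on constant forms by

$$\psi\mapsto\int b\wedge h(b\wedge\psi).$$

This is zero on 0-forms because $hb=0$. It is zero on 2-forms because $h$ of a 3-form is a gradient and $b$ is divergence-free. On 1-forms, the identity $h(b\times\psi)=(-\nabla^2)^{-1}(\psi\cdot\nabla)b$ shows that it is the matrix

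$$\alpha_{ij}=-\int\frac{d^3p}{(2\pi)^3}\,\frac{p_ip_j}{p^4}\;\overline{\hat b}\cdot(ip\times\hat b). \tag{4.4}$$

This is the $\alpha$-tensor of mean-field dynamo theory [15].

Take a smooth radial function $\phi\neq0$ with compact support. For $m\ne n$ set

$$b^{mn}=\operatorname{curl}(\phi\,e_3)+\operatorname{curl}\operatorname{curl}(e_3\,\partial_m\partial_n\phi).$$

For this field, $\overline{\hat b}\cdot(ip\times\hat b)=-2p^2(p_1^2+p_2^2)\,p_mp_n|\hat\phi|^2$. After rescaling $b^{mn}$, equation (4.4) becomes

$$\alpha=e_me_n^T+e_ne_m^T . \tag{4.5}$$

Below, $b$ is centred at the origin and $b'$ at $re_3$, with $r\to\infty$. We write $J\psi=\psi\times e_3$. By (2.1), a line joining the two centres acts on 2-forms as $\pm J/4\pi r^2$, with opposite signs for the two directions.

*One loop.* Take $b=b^{12}$, and let $b'$ be its translate. The coefficient of $s^2$ in $Q_1[b+sb']$ is

$$4\operatorname{Str}(hb\,hb\,hb'\,hb')+2\operatorname{Str}(hb\,hb'\,hb\,hb').$$

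The second term has four long lines and is $O(r^{-8})$. The first has two. Replacing them by their values at the centres, we find that the coefficient equals

$$\frac{4\operatorname{tr}(J\alpha J\alpha)}{(4\pi r^2)^2}+O(r^{-5})=\frac1{2\pi^2r^4}+O(r^{-5}). \tag{4.6}$$

Hence $Q_1\not\equiv0$.

*Two loops.* Take $b=b^{13}$, and let $b'$ be the translate of $b^{23}$. Their tensors satisfy

$$J\alpha J=J\alpha'J=0. \tag{4.7}$$

The coefficient of $s^2$ in $Q_2[b+sb']$ is

$$2\int\omega\wedge\mathcal G_{bb}\wedge\mathcal G_{b'b'}+\int\omega\wedge(\mathcal G_{bb'}+\mathcal G_{b'b})^2 . \tag{4.8}$$

Put $w'(y)=w(y-re_3)$. From (2.1), $|\mathcal G_{bb'}(y,z)|\le Cr^{-2}w(y)w'(z)$, and $\mathcal G_{b'b}$ obeys the transposed bound. The second term of (4.8) is therefore at most

$$Cr^{-4}\int|y-z|^{-2}\,w(y)^2\,w'(z)^2=O(r^{-6}).$$

Similarly, $|\mathcal G_{bb}|\le Cw(y)w(z)$ unless $y$ and $z$ both lie in a fixed ball. In that ball $\mathcal G_{bb}$ has at most a logarithmic singularity at $y=z$. The same holds for $\mathcal G_{b'b'}$, with $w'$ in place of $w$.

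Fix $0<\delta<\frac12$, and consider the first term of (4.8) in the region $|y|,|z|<\delta r$. By (4.7), the leading $r^{-4}$ term of $\mathcal G_{b'b'}$ vanishes at $y=z=0$. Throughout the region, therefore,

$$|\mathcal G_{b'b'}|\le Cr^{-5}(1+|y|+|z|).$$

Since $\int_z|y-z|^{-2}w(z)\le Cw(y)^{1/2}$, the region contributes $O(\delta r^{-4}+r^{-5})$. The same estimate holds when both points are within $\delta r$ of $re_3$.

Outside these two regions, replace $y,z$ by $ry,rz$ and multiply by $r^4$. The integrand is then bounded by a constant times

$$|y-z|^{-2}\,|y|^{-2}\,|y-e_3|^{-2}\,|z|^{-2}\,|z-e_3|^{-2},$$

which is integrable on the remaining domain. We may therefore take the limit $r\to\infty$ under the integral.

Define the 1-forms $\theta_i(y)=(e_i\times E(y))\cdot dy$ and $\theta_i'(y)=\theta_i(y-e_3)$. By (2.1) and (4.5), the rescaled kernels converge, up to a common sign, to

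$$\theta_1(y)\wedge\theta_3(z)+\theta_3(y)\wedge\theta_1(z),\qquad \theta_2'(y)\wedge\theta_3'(z)+\theta_3'(y)\wedge\theta_2'(z).$$

Since $\theta_3\wedge\theta_3'=0$, their product is $-j_1(y)\wedge j_2(z)-j_2(y)\wedge j_1(z)$, where $j_1=\theta_1\wedge\theta_3'$ and $j_2=\theta_3\wedge\theta_2'$. As vector fields,

$$j_1=-y_2\,\gamma(y)\,y,\qquad j_2=-y_1\,\gamma(y)\,(y-e_3),\qquad \gamma(y)=\frac1{(4\pi)^2\,|y|^3\,|y-e_3|^3}.$$

The two terms have equal integrals against $\omega$. Their sum is

$$2\int\det\big(j_1(y),j_2(z),E(y-z)\big)=2\int\gamma(y)\gamma(z)\,\frac{y_2z_1\,(y_2z_1-y_1z_2)}{4\pi|y-z|^3}.$$

A quarter turn about the third axis preserves the domain and sends $y_2z_1$ to $-y_1z_2$. Averaging the two expressions turns the numerator into a square. Letting $\delta\to0$, we find that (4.8) equals $2r^{-4}\,\mathcal I+o(r^{-4})$, where

$$\mathcal I=\int d^3y\,d^3z\;\gamma(y)\gamma(z)\,\frac{(y_1z_2-y_2z_1)^2}{4\pi|y-z|^3}>0 . \tag{4.9}$$

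The integral is finite, because the square is quartic when $y$ and $z$ approach the same centre. Hence $Q_2\not\equiv0$.

Combining these results with (4.2) and (4.3), we conclude that **$W_1^{(8)}\not\equiv0$ for every non-solvable $\mathfrak g$, and $W_2^{(8)}\not\equiv0$ whenever $\mathfrak g$ has a simple ideal.**

*Radius of convergence.* Choose a test source with $W_1^{(8)}\ne0$. Under $L\to sL$ we have exactly $X\to s^2X$, so

$$e^{2W_1[sL]}=\frac{\det_4(1+s^2X_0)^2}{\det_4(1+s^2X_1)} .$$

If the series for $W_1[sL]$ converged for all $s$, this ratio would have neither zeros nor poles. The nonzero eigenvalues of $X_1$ would then be those of $X_0$, with doubled multiplicities. By Lidskii's theorem [14], the trace of $X_p^4$ is the sum of its eigenvalues, so $\operatorname{Str}X^4$ would vanish. This contradicts $W_1^{(8)}\neq0$, and C is proved.

## 5 Conclusions

At each loop order, the renormalized Schwinger–Dyson functional is a convergent series in the source, with a radius of convergence bounded below uniformly in the order. In $\mathbb R^3$ the gauge algebras fall into three classes.

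| Gauge algebra | $\log Z_{SD}$ | Example |
|---|---|---|
| Solvable | Tree level only; a polynomial, (3.3) | Abelian theories |
| Not solvable, no simple ideal | Tree level and a nonzero one-loop term, (3.2) | $ISU(2)$ BF |
| With a simple ideal | Nonzero one-loop and two-loop terms | $SU(N)$ Chern–Simons |

The exact solutions of the first two classes also hold on closed manifolds. For $SU(N)$, equations (2.8) and (2.9) give the two leading orders in $1/k$ to all orders in the source, and (4.1) is the first quantum correction.

We have not shown that the sum over $\ell$ converges in the third class, or that every $W_\ell$ is nonzero there. Result C concerns the Landau gauge in $\mathbb R^3$. Finally, we work around one flat connection at a time, so the problem raised in [3] of separating local and topological variables in the full functional integral remains open.
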